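# Prescribed Endpoints and Edge Domination in Interval and Circular-Arc Graphs via Glue-Expressions

Claude

*Autonomous unpublished manuscript*

## Abstract

In 1993, Damaschke asked whether one can decide in polynomial time if an interval graph has a Hamiltonian path between two given vertices. We answer this question affirmatively, even for circular-arc graphs. On the same class we give polynomial-time algorithms for path covers with arbitrarily many prescribed endpoints and for Edge Dominating Set. All three results follow from one algorithm, which finds a cheapest linear forest when the cost of each vertex depends on its degree.

Our decompositions resemble the glue-expressions used by Chekan and Kratsch for graphs of bounded fusion-width. Interval graphs have unbounded fusion-width. However, we show that the auxiliary multigraph of some optimal solution has a glue-expression of constant width whose parts come from a fixed family of polynomial size. One dynamic program then searches over all such expressions.

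## 1 Introduction

Many problems that ask for a set of edges, such as Hamiltonian Cycle and Edge Dominating Set, are solvable in polynomial time on graphs of bounded clique-width [5, 14]. The algorithms follow a decomposition of the input graph and store a short summary of each partial solution. This approach is flexible: prescribing the degrees of some vertices, for example, requires only small changes.

Interval graphs have unbounded clique-width [16], and the classical algorithms for them are greedy. They find Hamiltonian cycles [20] and minimum path covers [1], but they do not adapt easily to side constraints. Damaschke [12] asked about the complexity of finding a Hamiltonian path in an interval graph if one or both of its endpoints are prescribed. These problems are known as 1HP and 2HP.

More generally, in Fixed-Endpoint Path Cover we want to cover the graph by as few vertex-disjoint paths as possible so that every vertex of a given terminal set is an endpoint. Asdre and Nikolopoulos [2] solved the case of one terminal on interval graphs, and Li and Wu [21] later did so in linear time. For two or more terminals, polynomial-time algorithms were known on proper interval graphs [3, 24]. To the best of our knowledge, 2HP has remained open on interval graphs. We settle it on a larger class and for any number of terminals.

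**Theorem 1.** *On circular-arc graphs, and in particular on interval graphs, the following problems can be solved in polynomial time:*

- *2HP;*
- *finding a path of maximum vertex weight between two given vertices;*
- *Fixed-Endpoint Path Cover, with the terminal set being part of the input.*

The situation for Edge Dominating Set is similar. The problem is polynomial on claw-free chordal graphs [18], which include proper interval graphs, and Hanaka [17] recently proved it NP-complete on chordal graphs. We are not aware of an earlier classification for interval graphs.

**Theorem 2.** *Edge Dominating Set can be solved in polynomial time on circular-arc graphs, and in particular on interval graphs.*

Both theorems are special cases of one result. A *linear forest* of $G$ is a spanning subgraph whose components are paths, where single vertices count as paths.

**Theorem 3.** *Let $G$ be a circular-arc graph with costs $c(v,d)\in\mathbb Z\cup\{+\infty\}$ for $v\in V(G)$ and $d\in\{0,1,2\}$. A linear forest $F$ minimizing $\sum_v c(v,\deg_F(v))$ can be computed in polynomial time. This remains true if the isolated vertices of $F$ are required to form an independent set of $G$.*

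Our dynamic program shares its terminology and its way of combining partial solutions with the work of Chekan and Kratsch [11] on fusion-width. They introduce *glue-expressions*, in which two edge-disjoint graphs are combined along a bounded number of shared vertices. They show that path packings can be combined at such a node while keeping only the degrees and components of an auxiliary multigraph, a summary due to Bergougnoux, Kanté, and Kwon [5].

In our setting the input graph has no expression of bounded width, so we decompose the auxiliary multigraph of a solution. Its nodes are the points of the circle, and each vertex of $G$ becomes an edge between the points at which it meets its neighbors in the solution. We prove that, after local exchanges, this multigraph can be assembled with at most 15 shared points at each step. The resulting expression depends on the unknown solution, but each of its parts is described by a constant number of integers. The running time is a polynomial of large degree, which we have not tried to optimize.

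**Related Work.** Hamiltonian Cycle is polynomial on circular-arc graphs [26] and NP-complete on undirected path graphs [8]. Hamilton-connectivity of interval graphs, which concerns all pairs of endpoints at once, can be tested in linear time [9]. A longest path with free endpoints can be found in polynomial time on interval graphs [19] and on circular-arc graphs [23]. The algorithms of [11] for Hamiltonian Cycle and Edge Dominating Set were recently extended to multi-clique-width [6].

We borrow two further ideas. Splitting an instance at the position of the interval that ends last is a technique from scheduling and interval stabbing [4, 13], and a related decomposition appears in [19]. There, an exchange argument splits the instance exactly. Here, exchanges may create cycles, and our main task is to show that only a constant number of exceptions remain. Searching for a decomposition of the solution among polynomially many candidate parts is familiar from algorithms based on potential maximal cliques [15].

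**Organization.** Section 2 fixes the notation and translates linear forests into Eulerian multigraphs. Section 3 establishes a normal form for solutions, and Section 4 derives glue-expressions of bounded width from it. Section 5 contains the algorithms. Section 6 lists open questions.

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$, and all intervals are sets of integers. Let $G=(V,E)$ be a circular-arc graph on $n\ge2$ vertices, and let $N=2n$. A model of $G$ can be computed in linear time [22], so we assume the following. Every vertex $v$ has an interval $I_v=[l_v,r_v]$ with $0<r_v-l_v<N$. The $2n$ endpoints are distinct modulo $N$. The *arc* of $v$ is the image of $I_v$ in $\mathbb Z_N$, and two vertices are adjacent if and only if their arcs intersect.

**Copies.** A *copy* of a vertex is obtained by shifting its interval, and all integers attached to it below, by a multiple of $N$. We use the same notation for copies as for vertices. Distinct copies have distinct right endpoints. Two distinct copies whose intervals intersect belong to different vertices. A reader interested only in interval graphs may identify copies with vertices.

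**Placements.** A *placement* of a set $S\subseteq V$ gives each $v\in S$ a degree $d(v)\in\{0,1,2\}$ and $d(v)$ *ends*, each located at a point of $I_v$. Its cost is $\sum_{v\in S}c(v,d(v))$. A vertex of degree 0, 1, or 2 is called *idle*, a *leaf*, or *inner*, respectively. For a non-idle vertex $v$, let $g_v$ and $h_v$ be the smallest and the largest location of its ends. An inner vertex is a *loop* if $g_v=h_v$ and a *step* otherwise.

The *auxiliary multigraph* $H_S$ has node set $\mathbb Z_N\cup\{\star\}$, where $\star$ is a new node. Each inner vertex $v\in S$ contributes an edge between $g_v$ and $h_v$, and each leaf $v\in S$ contributes an edge between $g_v$ and $\star$. Locations are taken modulo $N$ here. A placement of $V$ is *valid* if all degrees in $H_V$ are even and every edge lies in the component of $\star$.

**Lemma 4.** *Let $d\colon V\to\{0,1,2\}$. Then $G$ has a linear forest with degrees $d$ if and only if there is a valid placement with degrees $d$. Given the placement, the forest can be computed in polynomial time.*

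*Proof.* Given a linear forest, choose for each of its edges $uv$ a point common to the two arcs, and locate one end of $u$ and one end of $v$ there. Each path with at least two vertices becomes a closed trail through $\star$, so the placement is valid.

Conversely, take an Euler tour of the component of $\star$ and cut it at every visit to $\star$. Each part consists of a leaf, some inner vertices, and another leaf. Consecutive vertices share a point and are therefore adjacent in $G$. These paths, together with the idle vertices, form the desired forest. ∎

**Trails.** With a valid placement we fix an Euler tour, and we call the parts from the above proof its *trails*. Every end is either an *entry* or an *exit*, according to whether the tour enters or leaves the vertex through it. An inner vertex has one end of each type. The first leaf of a trail has only an exit, and the last leaf has only an entry. A step $v$ is *rightward* if its entry is at $g_v$, and *leftward* otherwise. Any single trail may be reversed.

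Given a copy of one vertex of a trail, there is a unique choice of copies of its other vertices such that each exit is located at the same integer as the next entry. We call this a *lift* of the trail.

Two ends of different vertices are *swappable* if they lie on different trails, or if one is an entry and the other is an exit.

**Lemma 5.** *Consider a valid placement and copies $u,v$ of different vertices. Suppose that an end of $u$ at $q\in I_v$ and an end of $v$ at $p\in I_u$ are swappable. Then exchanging the locations of these two ends yields a valid placement.*

*Proof.* After reversing a trail if necessary, one of the ends is an entry and the other is an exit. Assume by symmetry that $u$ precedes $v$ on the Euler tour. If the end of $u$ is an exit, reverse the part of the tour strictly between $u$ and $v$. Otherwise, reverse the part from $u$ to $v$, including both. In each case we obtain an Euler tour of the new multigraph. ∎

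We call this operation a *swap*. It preserves all degrees and changes the locations of only two vertices.

## 3 Normal Placements

In this section we move the ends of a solution as far to the right as possible and study the result. The *slack* of a non-idle vertex $v$ is $r_v-g_v$. Let

$$\Phi=\sum_{v}4^{\,r_v-g_v}\qquad\text{and}\qquad\Psi=\sum_{v}4^{\,r_v-h_v},$$

where both sums range over the non-idle vertices. A valid placement is *normal* if it minimizes $(\Phi,\Psi)$ lexicographically among all valid placements with the same degrees. We only need that normal placements exist and never compute them. The following is immediate from $3\cdot4^{s-1}<4^s$.

**Observation 6.** *Suppose that the slack of a vertex $v$ decreases and at most two other slacks change, each to a value smaller than the old slack of $v$. Then $\Phi$ decreases. The same holds for $\Psi$ with the values $r_v-h_v$ in place of the slacks.*

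For the rest of this section we fix a normal placement. Two distinct copies $u,w$ of steps *overlap* if $\max(g_u,g_w)<\min(h_u,h_w)$. We say that $w$ *encloses* $u$ if $g_w<l_u$ and $r_u<h_w$.

**Lemma 7.** *If two overlapping copies of steps lie on different trails or have the same direction, then one of them encloses the other.*

*Proof.* Call the copies $w$ and $u$, where $g_w\le g_u$. By assumption, the lower end of either one is swappable with the upper end of the other.

Suppose that $h_w\le r_u$. Then $h_w\in I_u$ and $g_u\in I_w$, so we can swap these two ends. Afterwards $w$ has its ends at $g_w,g_u$, and $u$ has its ends at $h_w,h_u$. The slack of $w$ is unchanged and the slack of $u$ decreases, contradicting normality. Hence $r_u<h_w\le r_w$.

Now suppose that $l_u\le g_w$. Then $g_w\in I_u$ and $h_u\in I_w$, so we can swap these two ends. Afterwards $w$ has its ends at $h_u,h_w$, so its slack decreases. The new slack of $u$ is $r_u-g_w<r_w-g_w$. By Observation 6, this again contradicts normality. Hence $g_w<l_u$. ∎

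For integers $a$ and $t$, a copy $w$ of a step is *$(a,t)$-long* if $g_w\le a<h_w\le t\le r_w$.

**Corollary 8.** *Any two $(a,t)$-long copies lie on the same trail and have opposite directions. In particular, there are at most two of them.*

*Proof.* Two such copies $u,w$ overlap. Neither encloses the other, since $r_u\ge t\ge h_w$ and $r_w\ge t\ge h_u$. So Lemma 7 applies. ∎

We would like to split the instance at $g_v$, where $v$ is the vertex that ends last. Ideally, every other vertex that starts no later than $g_v$ would have all its ends at or before $g_v$. This may fail. For a non-idle copy $v$, we call a non-idle copy $u$ a *stray* of $v$ if

$$r_u<r_v\qquad\text{and}\qquad l_u\le g_v<h_u .$$

The next lemma is the core of our argument.

**Lemma 9.** *Every non-idle copy $v$ has at most four strays.*

*Proof.* Let $p=g_v$. The interval of every stray $u$ contains $p$, so $v$ and its strays belong to pairwise different vertices. Moreover, every end of $u$ located at a point $q>p$ satisfies $q\in I_v$. Thus Lemma 5 applies to such an end and an end of $v$ at $p$ whenever they are swappable. If the smallest location of $u$ changes in this swap, then the new slack of $u$ is $r_u-p$, which is smaller than the old slack $r_v-p$ of $v$.

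**Case 1: $v$ is a leaf or a step.** Then $v$ has exactly one end at $p$. Orient the trail of $v$ so that this end is an entry. Any swap as above would increase $g_v$ and decrease $\Phi$ by Observation 6. We conclude:

(∗) Every end of a stray that is located beyond $p$ is an entry on the trail of $v$.

So each stray is either the last leaf of this trail or a leftward step $u$ on it with $g_u\le p<h_u$. It remains to show that there are at most three stray steps.

Let $u$ be a stray step, and consider the lift of the trail that contains the copy $u$. The entry of $u$ lies in $W=[p+1,r_v]$. Follow the lift backwards from this entry for as long as it stays in $W$. One of three things happens, and we show that each happens for at most one $u$.

*(i) We reach the first leaf of the trail.* Since $|W|<N$, only one copy of this leaf has its end in $W$. This copy determines the lift, and $u$ is the first step of that lift to leave $W$. So $u$ is unique.

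*(ii) We reach a step $w$ that enters $W$ from the left.* Then $w$ is rightward and $g_w\le p<h_w\le r_v$. If $r_w<r_v$, then $w$ is a stray with an exit beyond $p$, contradicting (∗). Hence $w$ is $(p,r_v)$-long. By Corollary 8, at most one such copy is rightward. It determines the lift, and $u$ is the first step after $w$ to leave $W$. So $u$ is unique.

*(iii) We reach a step that enters $W$ from the right.* Then a part of the lift leads from a point beyond $r_v$ to $h_u$ and visits only points beyond $p$. Suppose that some stray step $u'$ has $h_{u'}>h_u$. Since $h_{u'}<r_v$, this part contains a leftward step $y$ with

$$p<g_y<h_{u'}\le h_y .$$

As $g_{u'}\le p$, the copies $y$ and $u'$ are distinct and overlap. Both are leftward. But $y$ does not enclose $u'$ because $g_y>p\ge l_{u'}$, and $u'$ does not enclose $y$ because $r_y\ge h_y\ge h_{u'}$. This contradicts Lemma 7. So $h_u$ is maximum among all stray steps. Any two stray steps overlap and are leftward, so by Lemma 7 their values $h$ differ. Thus $u$ is unique.

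**Case 2: $v$ is a loop.** Now $v$ has both an entry and an exit at $p$, so every end of a stray is swappable with one of them.

Suppose that a stray $u$ is inner. If $g_u>p$, we let $v$ take both locations of $u$ and make $u$ a loop at $p$. This does not change the multigraph, and it decreases $\Phi$ by Observation 6. If $g_u\le p$, we swap the upper end of $u$ with an end of $v$. No slack changes. The value $r_v-h_v$ decreases, and the new value of $r_u-h_u$ is $r_u-p<r_v-p$. So $\Psi$ decreases. Both outcomes contradict normality, and hence all strays are leaves.

Suppose that there are three strays $u_1,u_2,u_3$. Swap the end of $u_1$ with an end of $v$, and fix an Euler tour of the resulting valid placement. Now $v$ has exactly one end at $p$. Only one leaf on the trail of $v$ has an end of the same type as this end. So we can swap it with the end of $u_2$ or of $u_3$. After the two swaps, $g_v$ has increased, and the two leaves involved have slacks smaller than $r_v-p$. Thus $\Phi$ has decreased, a contradiction. So $v$ has at most two strays. ∎

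## 4 Glue-Expressions of Bounded Width

Fix a placement of $V$. For $S\subseteq V$, let $H_S$ be the multigraph of its restriction to $S$. A *glue-point* of $S$ is a node of $\mathbb Z_N$ that is incident with an edge of $H_S$ and with an edge of $H_{V\setminus S}$.

A *glue-expression* is a rooted binary tree of non-empty subsets of $V$. Its root is $V$, every set with at least two elements is the disjoint union of its two children, and singletons have no children. If $S$ has children $S_1$ and $S_2$, then $H_S$ arises by gluing the edge-disjoint multigraphs $H_{S_1}$ and $H_{S_2}$. This is the glue-operation of [11], with the glue-points and $\star$ playing the role of the uniquely labeled vertices.

We now define the candidate parts. Let $x\in[N]$ and $x\le\rho<x+N$. For a copy $u$, put

$$\lambda(u)=\begin{cases}x+jN+1&\text{if } l_u\le x+jN\text{ and } r_u>\rho+jN\text{ for some }j\in\mathbb Z,\\ l_u&\text{otherwise.}\end{cases}$$

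There is at most one such $j$. We always have $\lambda(u)\in I_u$, and shifting $u$ by $N$ shifts $\lambda(u)$ by $N$. For $a,b,t\in[x,x+2N]$, let $J(a,b,t)$ be the set of copies $u$ with $r_u\le t$ and $a<\lambda(u)\le b$.

Let $\mathcal F$ consist of all subsets of $V$ that, for some $x,\rho,a,b,t$, differ in at most 11 vertices from the set of vertices with a copy in $J(a,b,t)$. This family depends only on the model of $G$. It contains all singletons, has size $O(n^{16})$, and can be listed in polynomial time.

**Theorem 10.** *Every normal placement has a glue-expression with the following properties.*

1. *Every set of the expression belongs to $\mathcal F$.*
2. *Every set of the expression has at most 15 glue-points.*
3. *If the idle vertices are independent in $G$, then each set $S$ of the expression can be assigned a possibly empty arc $Q_S\subseteq\mathbb Z_N$ that contains the arcs of the idle vertices of $S$. The arcs assigned to two siblings are disjoint subsets of the arc assigned to their parent.*

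*Proof.* We first choose where to cut the circle. Let $z$ be a copy of maximum slack with $g_z\in[N]$, and put $x=g_z$ and $\rho=r_z$. If all vertices are idle, put $x=\rho=1$ instead.

Every non-idle copy $u$ satisfies $\lambda(u)\le g_u$. Indeed, $r_u-g_u\le\rho-x$, so $r_u>\rho+jN$ implies $g_u>x+jN$. Define the *position* $\pi(u)$ of a copy as $g_u$ if it is non-idle and as $\lambda(u)$ if it is idle. Every vertex has exactly one copy with position in $[x+1,x+N]$. We identify sets of these copies with sets of vertices.

Call an integer $a$ a *barrier for $t$* if at most five non-idle copies $u$ satisfy

$$r_u\le t\qquad\text{and}\qquad\lambda(u)\le a<h_u .$$

A barrier for $t$ is also a barrier for every smaller integer. We have two sources of barriers.

- For a non-idle copy $v$, the point $g_v$ is a barrier for $r_v-1$. This follows from Lemma 9 and $l_u\le\lambda(u)$.
- The points $x$ and $x+N$ are barriers for every $t$. If $\lambda(u)\le x<h_u$, then $l_u\le x$, and the definition of $\lambda$ forces $r_u\le\rho$. So $u$ is $z$ or a stray of $z$. The claim for $x+N$ follows by shifting.

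Let $x\le a\le b\le x+N$ and $x\le t\le x+2N$. The triple $(a,b,t)$ is *good* if $a$ and $b$ are barriers for $t$ and every non-idle copy $w$ with $a<g_w<b$ has $r_w\le t$. Its *piece* is

$$P(a,b,t)=\{u : r_u\le t,\ a<\pi(u)\le b\}.$$

The triple $(x,x+N,x+2N)$ is good, and its piece is $V$.

**Claim.** *The piece $P$ of a good triple $(a,b,t)$ differs from $J(a,b,t)$ in at most 10 copies and has at most 13 glue-points.*

*Proof of the claim.* A copy $u$ in the symmetric difference has $r_u\le t$ and satisfies $\lambda(u)\le a<\pi(u)$ or $\lambda(u)\le b<\pi(u)$. It is therefore non-idle, and $\pi(u)\le h_u$. Each of the two barriers allows at most five such copies.

Every glue-point is the residue of the location $q$ of an end of some $u\in P$, and we have $a<q\le t$. If $q>b$, then $\lambda(u)\le b<h_u=q$, so the barrier $b$ leaves at most five possibilities. The case $q=b$ gives one more.

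Now let $q<b$. Some vertex outside $P$ has a copy $w$ with an end at $q$. If $g_w>a$, then $a<g_w<b$, so goodness gives $r_w\le t$ and thus $w\in P$, a contradiction. Hence $g_w\le a<h_w=q$. If $r_w\le t$, then the barrier $a$ leaves at most five possibilities for $w$. Otherwise $w$ is $(a,t)$-long, which leaves at most two by Corollary 8. The total is at most $5+1+5+2=13$. ◁

We build the expression from the root downwards. Let $P$ be the piece of a good triple $(a,b,t)$, and suppose that $|P|\ge2$. Let $v\in P$ have the largest right endpoint, and put $t'=r_v-1$. Apart from possibly $v$, every non-idle copy $w$ with $a<g_w<b$ belongs to $P\setminus\{v\}$ and hence has $r_w\le t'$.

- If $v$ is idle, then $(a,b,t')$ is good. We split $P$ into $P(a,b,t')$ and $\{v\}$.
- Otherwise, $p=g_v$ is a barrier for $t'$, so $(a,p,t')$ and $(p,b,t')$ are good. We split $P$ into $P(a,p,t')\cup\{v\}$ and $P(p,b,t')$. We then split the former set into $P(a,p,t')$ and $\{v\}$.

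Splits with an empty side are omitted, and we continue recursively on the pieces. Every set in the resulting expression is a singleton, the piece of a good triple, or such a piece with one more vertex. Adding a vertex adds at most two glue-points. So the first two properties follow from the claim.

For the third property, assume that the idle vertices have pairwise disjoint arcs. Then the intervals of all idle copies are pairwise disjoint. Since $\pi(u)\in I_u$, they are ordered in the same way by position and by right endpoint.

Let $K_S$ be the smallest interval containing the intervals of the idle copies in $S$. If $S_1$ and $S_2$ are siblings, then $K_{S_1}$ and $K_{S_2}$ are disjoint, because each split separates the idle copies by position or by right endpoint. If there are idle vertices, let $u$ and $u'$ be the first and the last idle copy in $V$. We have $\pi(u')<\pi(u)+N$, so $I_{u'}$ lies to the left of $I_u+N$. Hence $K_V$ has at most $N$ elements and maps injectively to $\mathbb Z_N$. We let $Q_S$ be the image of $K_S$. ∎

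## 5 Algorithms

### 5.1 Linear Forests with Degree Costs

We now prove Theorem 3. We describe the variant in which isolated vertices must be independent. For the other variant, omit the arc $Q$, condition (d), and rule 4 below.

A *record* is a tuple $R=(T,O,\mathcal P,Q)$. Here $T$ consists of $\star$ and at most 15 nodes of $\mathbb Z_N$, $O$ is a subset of $T$, and $\mathcal P$ is a partition of $T$. The last entry $Q$ is an arc of $\mathbb Z_N$, which may be empty or the whole circle. There are $O(n^{17})$ records. A placement of $S$ *obeys* $R$ if the following conditions hold.

- (a) The set of nodes of odd degree in $H_S$ is $O$.
- (b) Each class of $\mathcal P$ lies in a single component of $H_S$.
- (c) Each component of $H_S$ that has an edge contains a node of $T$.
- (d) The arcs of the idle vertices of $S$ are pairwise disjoint subsets of $Q$.

Let $R_i=(T_i,O_i,\mathcal P_i,Q_i)$ for $i\in[2]$. Let $\mathcal J$ be the finest partition of $T_1\cup T_2$ in which every class of $\mathcal P_1$ and of $\mathcal P_2$ lies within one class. The pair $(R_1,R_2)$ *yields* $R$ if the following rules are satisfied.

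1. $O$ is the symmetric difference of $O_1$ and $O_2$.
2. $T\subseteq T_1\cup T_2$, and each class of $\mathcal P$ lies within a class of $\mathcal J$.
3. Each class of $\mathcal J$ contains a node of $T$.
4. $Q_1$ and $Q_2$ are disjoint subsets of $Q$.

**Lemma 11.** *Let $S_1$ and $S_2$ be disjoint, and let $(R_1,R_2)$ yield $R$. If a placement of $S_1$ obeys $R_1$ and a placement of $S_2$ obeys $R_2$, then their union obeys $R$.*

*Proof.* Degrees in the two multigraphs add up, so rule 1 gives (a). Each class of $\mathcal J$ lies in one component of the union, so rule 2 gives (b). Every edge is connected to a node of $T_1\cup T_2$, and by rule 3 this node is connected to $T$. This gives (c). Finally, rule 4 gives (d). ∎

Now consider a normal placement with independent idle vertices, together with its expression from Theorem 10. For each set $S$ of the expression we define a record $R_S=(T_S,O_S,\mathcal P_S,Q_S)$. The set $T_S$ consists of $\star$ and the glue-points of $S$. The set $O_S$ contains the nodes of odd degree in $H_S$. The partition $\mathcal P_S$ groups the nodes of $T_S$ by the components of $H_S$. The arc $Q_S$ comes from Theorem 10, except that we take $Q_V=\mathbb Z_N$.

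**Lemma 12.** *The restriction of the placement to $S$ obeys $R_S$. If $S$ has children $S_1$ and $S_2$, then $(R_{S_1},R_{S_2})$ yields $R_S$.*

*Proof.* Consider a node outside $T_S$ that is incident with an edge of $H_S$. All its edges in $H_V$ belong to $H_S$, so its degree in $H_S$ is even. Hence $O_S\subseteq T_S$.

Every edge of $H_S$ is connected to $\star$ in $H_V$. A walk from this edge to $\star$ stays inside $H_S$ until it first meets $T_S$. This proves (c). Conditions (a), (b), and (d) hold by definition.

For the second statement, rules 1 and 4 are clear. A glue-point of $S$ is a glue-point of $S_1$ or of $S_2$, so $T_S\subseteq T_{S_1}\cup T_{S_2}$.

Consider a walk in $H_S$ between two nodes of $T_{S_1}\cup T_{S_2}$, and cut it into maximal subwalks that use edges of only one $H_{S_i}$. Let $y$ be an endpoint of such a subwalk in $H_{S_i}$. Then $y$ is $\star$, or it is also incident with an edge outside $H_{S_i}$. So $y\in T_{S_i}$. It follows that the two endpoints of the whole walk lie in the same class of $\mathcal J$, which gives rule 2.

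Every node of $T_{S_1}\cup T_{S_2}$ is $\star$ or is incident with an edge of $H_S$. By (c), it is connected to $T_S$ in $H_S$. So the same argument gives rule 3. ∎

*Proof of Theorem 3.* We compute a value $D[S,R]$ for every non-empty $S\in\mathcal F$ and every record $R$, in order of increasing $|S|$. For a singleton $S$, let $D[S,R]$ be the minimum cost of a placement of $S$ that obeys $R$. There are only $O(n^2)$ placements to try. For $|S|\ge2$, put

$$D[S,R]=\min\big(D[S_1,R_1]+D[S_2,R_2]\big).$$

The minimum ranges over all partitions of $S$ into two non-empty members $S_1,S_2$ of $\mathcal F$ and all pairs $(R_1,R_2)$ that yield $R$. A minimum over the empty set is $+\infty$. There are polynomially many sets and records, so this takes polynomial time.

Let $R^*=(\{\star\},\emptyset,\{\{\star\}\},\mathbb Z_N)$. A placement of $V$ obeys $R^*$ if and only if it is valid and its idle vertices are independent.

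By Lemma 11 and induction, every finite value $D[S,R]$ is the cost of a placement that obeys $R$, and we can recover this placement by backtracking. So if $D[V,R^*]$ is finite, Lemma 4 gives a feasible linear forest of this cost.

Conversely, take an optimal linear forest of finite cost. By Lemma 4 there is a valid placement with the same degrees, and hence also a normal one. It has the same cost, and its idle vertices are the isolated vertices of the forest. By Theorem 10, Lemma 12, and induction, $D[S,R_S]$ is at most the cost of its restriction to $S$, for every set $S$ of its expression. Since $R_V=R^*$, the value $D[V,R^*]$ is at most the optimum. ∎

### 5.2 Paths with Prescribed Endpoints

*Proof of Theorem 1.* We use Theorem 3 without the independence requirement.

Let $s\neq t$ be the prescribed endpoints. Give $s$ and $t$ cost $0$ for degree 1 and cost $+\infty$ otherwise. Give every other vertex $v$, of weight $w(v)$, the costs

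$$c(v,0)=0,\qquad c(v,1)=+\infty,\qquad c(v,2)=-w(v).$$

A linear forest has finite cost exactly if it consists of one $s$–$t$ path and isolated vertices. A cheapest one therefore contains an $s$–$t$ path of maximum weight. With unit weights, this decides 2HP.

For Fixed-Endpoint Path Cover, put $c(v,d)=2-d$, except that $c(v,2)=+\infty$ for every terminal $v$. A linear forest has finite cost exactly if each terminal is an endpoint of its path. Each path, including one that consists of a single vertex, then contributes exactly 2 to the cost. So a cheapest forest is a minimum cover. ∎

### 5.3 Edge Dominating Set

An edge dominating set is a set of edges that shares an endpoint with every edge of the graph. Every maximal matching is such a set, and a minimum maximal matching is a minimum edge dominating set [27].

*Proof of Theorem 2.* Put $c(v,0)=0$, $c(v,1)=1$, and $c(v,2)=+\infty$ for all $v$, and require the isolated vertices to be independent. The feasible forests of finite cost are exactly the maximal matchings of $G$, and the cost of each is twice its number of edges. So Theorem 3 finds a minimum maximal matching. ∎

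## 6 Conclusion

We have shown that linear forests with arbitrary degree costs can be optimized in polynomial time on circular-arc graphs. This answers Damaschke's question on 2HP and also classifies Fixed-Endpoint Path Cover and Edge Dominating Set on interval and circular-arc graphs. The input graphs have unbounded width, but it was enough that the auxiliary multigraph of one optimal solution has a glue-expression of constant width with predictable parts.

Several questions remain. First, it would be good to have an algorithm for 2HP whose running time has a small degree.

Second, our swaps may change which terminals are connected to each other. Some such freedom is needed unless P = NP, since Disjoint Paths is NP-complete on interval graphs [25]. Can one find spanning disjoint paths between a fixed number of prescribed pairs in polynomial time?

Finally, our pieces rely on the linear or circular order of the points. We do not know whether the approach extends to rooted directed path graphs, where the complexity of Hamiltonian Cycle was recently reopened [7]. The same question arises for permutation graphs, which, like interval graphs, are a basic subclass of the cocomparability graphs [10].
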